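\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vb}{{\overline{v}}}
\newcommand{\tr}{^{\mathrm{t}}}

\begin{document}

\title[A short proof for type C Kazhdan-Lusztig ideals]{A short proof of the Gr\"obner basis theorem\\ for type C Kazhdan-Lusztig ideals on small patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Escobar, A.~Fink, J.~Rajchgot, and A.~Woo proved in characteristic zero that the essential minors of a type~C Kazhdan-Lusztig ideal on a $123$-avoiding cell are a Gr\"obner basis for every diagonal term order. We give a short proof that uses only linear algebra. For each monomial that ought to be standard, we build, one entry at a time, a symmetric matrix of rational functions which certifies that it is. The argument applies to arbitrary southwest rank conditions and to every field, so it also proves their conjecture on positive characteristic.
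\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\kk$ denotes a field of any characteristic. We consider ideals generated by minors of a symmetric matrix whose nonzero entries are indeterminates filling a skew shape. Such ideals arise from the symplectic flag variety. If $v$ and $w$ lie in the Weyl group $C_n$ and $v$ avoids the pattern $123$, then the opposite Schubert cell of $v$, called a small patch, is a space of such matrices. Its intersection with the Schubert variety of $w$ is the Kazhdan-Lusztig variety $\mathcal N_{v,w}$, which is cut out by the minors attached to the essential set of~$w$.

Our purpose is to give an elementary proof of the following result, whose precise form is Theorem~\ref{thm: main}.

\begin{thm*}
For $v,w\in C_n$ with $v$ avoiding $123$, the essential minors of $\mathcal N_{v,w}$ are a Gr\"obner basis under every diagonal term order.
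\end{thm*}

In characteristic zero this is the main theorem of L.~Escobar, A.~Fink, J.~Rajchgot, and A.~Woo \cite[Theorem~4.15]{EFRW}. They conjectured that it holds in every characteristic other than~$2$ \cite[Conjecture~6.11]{EFRW}. Their proof has two halves. The first tracks leading terms and essential boxes through weak order, to show that the leading terms generate an ideal containing the Stanley-Reisner ideal of a subword complex. The second compares $K$-polynomials, and rests on the scheme-theoretic equations of Schubert varieties and on the Kostant-Kumar recursion.

The proof given here needs neither half. Let $m$ be a monomial divisible by none of the expected leading terms. We construct a symmetric matrix $X$ of rational functions that satisfies all the rank conditions, and in which the initial monomial of each entry $X_{ij}$ is at most the variable $z_{ij}$, with equality if $z_{ij}$ divides $m$. A polynomial with initial monomial $m$ cannot vanish at $X$, so it is not in the ideal. The matrix is built one box at a time, and each step either reverses a Gaussian elimination or solves one linear equation. The permutation $w$ plays no role, and no Hilbert series, primality statement, or known Gr\"obner basis is used.

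Several related theorems have been proved by other methods. The case of all minors of one size of a symmetric matrix is due to A.~Conca \cite{Conca}. In \cite{SS}, B.~Sturmfels and S.~Sullivant gave a short treatment of a single rank condition, using secant ideals and Dilworth's theorem. E.~Gorla, J.~Migliore, and U.~Nagel \cite{GMN} handled symmetric mixed ladders by liaison, a result recently applied by E.~Marberg, A.~Morales, and T.~Yu \cite{MMY}. In type~A, the corresponding theorems are due to A.~Knutson and E.~Miller \cite{KM} and to A.~Woo and A.~Yong \cite{WY}, and E.~Neye \cite{Neye} reproved them by liaison. In \cite{KnutsonFrobenius}, Knutson used Frobenius splitting to reduce questions of this kind to the basic elements of Bruhat order, for which Gr\"obner bases must then be found separately. We know of no earlier proof of the full theorem above other than the one in \cite{EFRW}.

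Our ingredients have the following sources. Induction by removing a corner variable is used in \cite{KnutsonPatches,GMN,EFRW}. The operation $T_c$ of Section~\ref{sec: restoration} is one step of the restoration algorithm of K.~Goodearl, S.~Launois, and T.~Lenagan \cite{GLL}, which inverts an algorithm of G.~Cauchon \cite{Cauchon}. The work closest to ours in method is that of K.~Casteels \cite{Casteels}, who used Cauchon's algorithm to find Gr\"obner bases for the torus-invariant primes of quantum matrices. Testing initial monomials at a point over a valued field is the easy direction of the fundamental theorem of tropical geometry \cite[Section~3.2]{MS}. The skew shape of a small patch appears in \cite[Corollary~4.4]{EFRW}, following \cite{BJS}. Our contribution is Proposition~\ref{prop: filling}, which produces a single matrix meeting all the rank conditions at once.

\subsubsection*{Outline of this paper}
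Section~\ref{sec: background} fixes notation, and Section~\ref{sec: patches} defines the ideals and states the theorem. We construct the matrix $X$ in Section~\ref{sec: fillings} and deduce the theorem in Section~\ref{sec: proof}. Section~\ref{sec: beyond} records a consequence for generic matrices. We do not revisit the results of \cite{EFRW} on subword complexes and pipe dreams.

\section{Background}\label{sec: background}

\subsection{Gr\"obner bases and initial monomials}
Let $R$ be a polynomial ring over $\kk$ with a term order $\prec$. For $0\ne f\in R$, write $\init f$ for the largest monomial occurring in $f$, without its coefficient. A subset $\mathcal G$ of an ideal $I$ is a \textbf{Gr\"obner basis} if the initial monomial of each nonzero element of $I$ is divisible by that of a nonzero element of $\mathcal G$. Any larger subset of $I$ is then also a Gr\"obner basis.

Extend $\prec$ to Laurent monomials by clearing denominators, and declare $0$ to be smaller than all of them. On the fraction field of $R$, set $|f/g|=\init f/\init g$ and $|0|=0$. Then
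\begin{equation}\label{eq: valuation}
|xy|=|x|\,|y|,\qquad\text{and}\qquad |x+y|\preceq\max(|x|,|y|)\ \text{ with equality if } |x|\ne|y|.
\end{equation}

\subsection{Skew shapes, rectangles, and chains}
Elements of $[n]^2$ are called \textbf{boxes} and are drawn in matrix coordinates. Thus $(k,l)$ is strictly northwest of $(i,j)$ if $k<i$ and $l<j$. The transpose of $c=(i,j)$ is $c\tr=(j,i)$, and a set of boxes is \textbf{symmetric} if it is closed under transposition. A \textbf{rectangle} is a nonempty product of integer intervals $[k,i]\times[l,j]$; it \textbf{starts} at $(k,l)$ and \textbf{ends} at $(i,j)$. A set $D$ of boxes is a \textbf{skew shape} if it contains every rectangle that starts and ends in~$D$.

\begin{defn}
A rectangle $[k,i]\times[l,j]\subseteq D$ \textbf{spans} $D$ if neither $(k-1,l-1)$ nor $(i+1,j+1)$ lies in $D$.
\end{defn}

Let $D$ be a symmetric skew shape, and let $R_D$ be the polynomial ring in variables $z_{ij}=z_{ji}$ for $(i,j)\in D$. A \textbf{filling} $X$ of $D$ assigns to each $c\in D$ an element $X_c$ of the fraction field of $R_D$. It is symmetric if $X_c=X_{c\tr}$ for all $c$, and then each $f\in R_D$ has a value $f(X)$. The generic filling $Z$ has $Z_c=z_c$. For a rectangle $Q\subseteq D$, let $X_Q$ be the matrix of entries of $X$ in $Q$.

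A \textbf{chain} is a sequence of boxes, each strictly northwest of the next. For a chain $C\subseteq D$, let $X[C]$ be the square submatrix of $X$ with main diagonal $C$, and let $z^C=\prod_{c\in C}z_c$. Since $i+j$ increases strictly along a chain, $z^C$ is squarefree. A matrix with no entries has rank $0$, and a minor of size $0$ equals $1$.

We consider term orders on $R_D$ such that
\begin{equation}\label{eq: order}
z_{kj}z_{il}\prec z_{kl}z_{ij}\qquad\text{whenever $(k,l)\in D$ is strictly northwest of $(i,j)\in D$.}
\end{equation}
For such an order, undoing an inversion of a permutation increases the corresponding monomial in the Leibniz expansion of $\det Z[C]$. Therefore
\begin{equation}\label{eq: leibniz}
\text{every nondiagonal term of $\det Z[C]$ is smaller than $z^C$,}
\end{equation}
and in particular $\init\det Z[C]=z^C$.

\section{Small patches}\label{sec: patches}

This section recalls the definitions of \cite[Sections 3 and 4]{EFRW}.

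\subsection{Coordinates}
For $x\in[2n]$, put $x^*=2n+1-x$. The group $C_n$ consists of the $v\in S_{2n}$ with $v(x^*)=v(x)^*$ for all $x$. An index $x$ is a \textbf{left-to-right minimum} of $v$ if $v(y)>v(x)$ for all $y<x$, and a \textbf{right-to-left maximum} if $v(y)<v(x)$ for all $y>x$. The involution $*$ exchanges these two notions.

Suppose $v\in C_n$ is \textbf{$123$-avoiding}, that is, has no increasing subsequence of length three. Then every index is of at least one of the two kinds, so we may choose a left-to-right minimum from each pair $\{x,x^*\}$. List the chosen indices in increasing order as $a_1,\ldots,a_n$, and write $\vb$ for $v$ together with this choice. The $a_i^*$ are right-to-left maxima, and
\begin{equation}\label{eq: monotone}
a_i\text{ and }v(a_i^*)\text{ increase with }i,\qquad a_i^*\text{ and }v(a_i)\text{ decrease with }i.
\end{equation}
Define
\[
D_\vb=\{(i,j)\in[n]^2: a_j<a_i^*\text{ and }v(a_j)<v(a_i^*)\}.
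\]
This set is symmetric because $*$ reverses order. It is a skew shape because, by \eqref{eq: monotone}, the first inequality persists when we move north or west, and the second when we move south or east.

Let $R_\vb=R_{D_\vb}$. Let $M_\vb$ be the $2n\times 2n$ matrix with $1$ in position $(v(x),x)$ for each $x$, with $z_{ij}$ in position $(v(a_i^*),a_j)$ for each $(i,j)\in D_\vb$, and with $0$ elsewhere.

\begin{ex}\label{ex: patch}
For $v=462513$ we have $(a_1,a_2,a_3)=(1,3,5)$, and
\[
M_\vb=\begin{bmatrix}
0&0&0&0&1&0\\
0&0&1&0&0&0\\
0&0&z_{12}&0&z_{13}&1\\
1&0&0&0&0&0\\
z_{12}&0&z_{22}&1&0&0\\
z_{13}&1&0&0&0&0
\end{bmatrix},
\qquad
Z=\begin{bmatrix}
&z_{12}&z_{13}\\
z_{12}&z_{22}&\\
z_{13}&&
\end{bmatrix}.
\]
\end{ex}

\begin{rmk}
In \cite{EFRW}, our $a_i^*$ is called $b_{n+1-i}$, and $\vb$ is also specified by a length-additive factorization $v=u_lv_\square u_r$, where $v_\square$ reverses each half of $[2n]$. Every such factorization gives a choice as above, with the same matrix, by setting $a_i=u_r^{-1}(i)$. Indeed, length-additivity implies that a pair of positions inverted by $u_r$ is inverted by $v_\square u_r$, and that a pair inverted by $v_\square u_r$ is inverted by $v$. The first fact forces $a_1<\cdots<a_n$. The $a_i$ are then left-to-right minima of $v_\square u_r$, and so of $v$ by the second fact.
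\end{rmk}

\subsection{Rank conditions}
Let $\tau_{p,q}(M)$ be the submatrix of $M$ on rows $p,\ldots,2n$ and columns $1,\ldots,q$. For $w\in C_n$, put $r_w(p,q)=\#\{x\le q: w(x)\ge p\}$ and
\[
E^A(w)=\{(p,q): w(q)<p\le w(q+1),\ w^{-1}(p-1)\le q<w^{-1}(p)\}.
\]
The \textbf{essential set} $E(w)$ consists of the $(p,q)\in E^A(w)$ with $p>n$, omitting those for which $q>n$, $(p,2n-q)\in E^A(w)$, and $r_w(p,2n-q)\le r_w(p,q)+n-q$. The \textbf{essential minors} are the minors of size $r_w(p,q)+1$ of $\tau_{p,q}(M_\vb)$ for $(p,q)\in E(w)$. They generate the \textbf{Kazhdan-Lusztig ideal} $I_{\vb,w}$.

A term order on $R_\vb$ is \textbf{diagonal} if, for each square submatrix of $M_\vb$ with no zero on its main diagonal, the product of the diagonal entries is the initial monomial of the determinant.

\begin{thm}\label{thm: main}
Let $v\in C_n$ be $123$-avoiding, and fix $\vb$ and a diagonal term order on $R_\vb$. For any $E\subseteq[2n]^2$ and any $r:E\to\mathbb Z_{\ge0}$, the minors of size $r(p,q)+1$ of $\tau_{p,q}(M_\vb)$, for $(p,q)\in E$, are a Gr\"obner basis of the ideal they generate. In particular, for every $w\in C_n$, the essential minors are a Gr\"obner basis of $I_{\vb,w}$.
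\end{thm}

\section{Fillings of small rank}\label{sec: fillings}

In this section $D$ is any symmetric skew shape, $\prec$ is a term order satisfying \eqref{eq: order}, and $F$ is a symmetric subset of $D$.

\subsection{Tight fillings}
A filling $X$ is \textbf{$F$-tight} if $|X_c|\preceq z_c$ for all $c\in D$, with equality for $c\in F$.

\begin{lemma}\label{lem: evaluate}
Let $X$ be symmetric and $F$-tight, and let $0\ne f\in R_D$. If $\init f$ involves only variables $z_c$ with $c\in F$, then $|f(X)|=\init f$. In particular $f(X)\ne0$.
\end{lemma}

\begin{proof}
Every monomial $m$ satisfies $|m(X)|\preceq m$, and equality holds for $m=\init f$. Apply \eqref{eq: valuation}.
\end{proof}

\subsection{Restoring a corner}\label{sec: restoration}
For a rectangle $Q$, let $Q^{\uparrow}$, $Q^{\leftarrow}$, and $Q^{\nwarrow}$ be the results of deleting its last row, its last column, and both.

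Let $c=(i,j)$ be a box of $D$ with $i+j$ maximal, and let $X$ be a filling, not necessarily symmetric, with $X_c=z_c$. Define a filling $T_cX$ by
\[
(T_cX)_{kl}=\begin{cases}
X_{kl}+X_{kj}X_{il}/z_c&\text{if $k<i$ and $l<j$,}\\
X_{kl}&\text{otherwise.}
\end{cases}
\]
In the first case, $(k,j)$ and $(i,l)$ lie in $D$ because $D$ is a skew shape.

\begin{lemma}\label{lem: restore}
Let $c$ and $X$ be as above, and let $Q$ span $D$.
\begin{enumerate}
\item If $X$ is $F$-tight, then so is $T_cX$.
\item If $Q$ ends at $c$, then $\rank(T_cX)_Q=1+\rank X_{Q^{\nwarrow}}$. Otherwise $\rank(T_cX)_Q=\rank X_Q$.
\item Suppose $X$ is symmetric. Then $T_cX$ is symmetric if $i=j$, and $T_{c\tr}T_cX$ is symmetric if $i>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq: order}, $|X_{kj}X_{il}/z_c|\preceq z_{kj}z_{il}/z_{ij}\prec z_{kl}$. Apply \eqref{eq: valuation}.

(2) Suppose $Q$ ends at $c$. From each column $l<j$ of $(T_cX)_Q$, subtract $X_{il}/z_c$ times column~$j$. The result has $X_{Q^{\nwarrow}}$ as its northwest block and $(0,\ldots,0,z_c)$ as its last row.

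Now suppose $Q$ ends at $(i',j')\ne c$. We may assume that $Q$ has a box strictly northwest of $c$, since otherwise no entry changes. The box $(i',j')$ is not strictly northwest of $c$, as that would put $(i'+1,j'+1)$ in $D$. Nor is it weakly southeast of $c$, as $i+j$ is maximal. So either $i'<i$ and $j'\ge j$, or $i'\ge i$ and $j'<j$. In the first case $Q$ meets column $j$, and $T_c$ adds a multiple of that column of $X_Q$ to each earlier column. In the second case $Q$ meets row $i$, and $T_c$ adds a multiple of that row to each earlier row.

(3) The case $i=j$ is clear. If $i>j$, then neither operation changes an entry $(k,l)$ with $k\ge i$ or $l\ge i$. Regard entries outside $D$ as $0$, and put $y_l=X_{il}/z_c=X_{li}/z_c$ for $l<j$ and $y_l=0$ for $l\ge j$. For $(k,l)\in D$ with $k,l<i$, we get
\[
(T_{c\tr}T_cX)_{kl}=X_{kl}+X_{kj}y_l+y_k(X_{jl}+X_{jj}y_l),
\]
which is symmetric in $k$ and $l$.
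\end{proof}

\subsection{The construction}
Write $\lambda(Q)$ for the largest size of a chain in $F\cap Q$. The next proposition is the heart of the proof.

\begin{prop}\label{prop: filling}
There is a symmetric $F$-tight filling $X$ of $D$ such that $\rank X_Q\le\lambda(Q)$ for every rectangle $Q$ that spans $D$.
\end{prop}

\begin{proof}
We use induction on the number of boxes, the empty shape being trivial. Choose $c=(i,j)\in D$ with $i+j$ maximal and $i\ge j$. Then $D'=D\setminus\{c,c\tr\}$ is a symmetric skew shape. Let $X'$ be the filling given by induction for $D'$, $F\cap D'$, and the restriction of $\prec$.

A rectangle that spans $D$ and ends at neither $c$ nor $c\tr$ also spans $D'$, so $X'$ satisfies its rank bound. Neither construction below changes the rank on such a rectangle. By symmetry, it then remains to check the set $\mathcal Q$ of rectangles that span $D$ and end at $c$. For $Q\in\mathcal Q$, each of $Q^{\uparrow}$, $Q^{\leftarrow}$, $Q^{\nwarrow}$ is empty or spans $D'$, because $(i,j+1)$, $(i+1,j)$, $(i,j)$ lie outside $D'$. Hence $X'$ satisfies the rank bound on all three.

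\smallskip
\emph{Case 1: $\lambda(Q)>\lambda(Q^{\nwarrow})$ for all $Q\in\mathcal Q$.}
Extend $X'$ by placing $z_c$ at $c$ and $c\tr$. Apply $T_c$, and then $T_{c\tr}$ if $i>j$, and call the result $X$. By Lemma~\ref{lem: restore}, $X$ is symmetric and $F$-tight, and it has the same rank as $X'$ on spanning rectangles that end at neither $c$ nor $c\tr$. For $Q\in\mathcal Q$, the same lemma gives
\[
\rank X_Q=1+\rank X'_{Q^{\nwarrow}}\le1+\lambda(Q^{\nwarrow})\le\lambda(Q).
\]

\smallskip
\emph{Case 2: $\lambda(P)=\lambda(P^{\nwarrow})$ for some $P\in\mathcal Q$.}
Call this number $s$, and let $C$ be a chain of size $s$ in $F\cap P^{\nwarrow}$. Then $C^+=C\cup\{c\}$ is a longer chain in $P$, so $c\notin F$. Extend $X'$ to $X$ by placing an element $x$, to be determined, at $c$ and $c\tr$. The only box of $P$ outside $D'$ is $c$, so
\[
\det X[C^+]=x\det X'[C]+h,
\]
where $h$ is a sum of nondiagonal terms involving only entries of $X'$. By \eqref{eq: leibniz} and Lemma~\ref{lem: evaluate}, we have $|h|\prec z^Cz_c$ and $|\det X'[C]|=z^C$. Take $x=-h/\det X'[C]$. Then $|x|\prec z_c$, so $X$ is $F$-tight.

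Every minor of size $s+1$ of $X_P$ that contains the invertible block $X[C]$ now vanishes. One such minor is $\det X[C^+]$, and each of the others lies in $X'_{P^{\uparrow}}$ or $X'_{P^{\leftarrow}}$, which have rank at most $s$. So the Schur complement of $X[C]$ in $X_P$ is zero. This means that the rows through $C$ span the row space of $X_P$, and the columns through $C$ span its column space. In particular, the last row of $X_P$ is a linear combination of the other rows, and likewise for the last column.

Let $Q\in\mathcal Q$. Since $P$ and $Q$ both span $D$, neither starts strictly northwest of where the other starts. As both end at $c$, there are two possibilities. The first is that every row of $Q$ is a row of $P$ and every column of $P$ is a column of $Q$. Then the relation among the columns of $X_P$, restricted to the rows of $Q$, expresses the last column of $X_Q$ in terms of the others. Hence
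\[
\rank X_Q=\rank X'_{Q^{\leftarrow}}\le\lambda(Q^{\leftarrow})\le\lambda(Q).
\]
The second possibility is the same with rows and columns exchanged, and it gives $\rank X_Q=\rank X'_{Q^{\uparrow}}\le\lambda(Q)$.
\end{proof}

\begin{ex}
Let $D=[3]^2$, and let $F$ consist of the boxes containing $z_{13}$, $z_{22}$, or $z_{23}$. The step at $c=(3,2)$ falls under Case~1, and is
\[
\begin{bmatrix}
0&0&z_{13}\\
0&z_{22}&\\
z_{13}&&
\end{bmatrix}
\longmapsto
\begin{bmatrix}
z_{13}^2z_{22}/z_{23}^2&z_{13}z_{22}/z_{23}&z_{13}\\
z_{13}z_{22}/z_{23}&z_{22}&z_{23}\\
z_{13}&z_{23}&
\end{bmatrix}.
\]
The step at $c=(3,3)$ falls under Case~2 with $P=D$ and $C=\{(2,2)\}$. It inserts $z_{23}^2/z_{22}$ and produces a matrix of rank one. By Lemma~\ref{lem: evaluate}, no monomial in $z_{13},z_{22},z_{23}$ lies in the initial ideal of the ideal of $2\times2$ minors of $Z$.
\end{ex}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

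We first deduce a Gr\"obner basis statement for spanning rectangles. We then check that each southwest rank condition on $M_\vb$ is a rank condition on such a rectangle.

\subsection{Minors of spanning rectangles}

\begin{prop}\label{prop: rectangles}
Let $Q_1,\ldots,Q_d$ span a symmetric skew shape $D$, and let $t_1,\ldots,t_d$ be positive integers. For any term order satisfying \eqref{eq: order}, the minors of size $t_k$ of $Z_{Q_k}$, for $k\in[d]$, are a Gr\"obner basis of the ideal $I$ they generate.
\end{prop}

\begin{proof}
The initial monomials of these minors are the $z^C$, where $C$ is a chain of size $t_k$ in some $Q_k$. Suppose that $0\ne f\in I$ and none of them divides $\init f$. Let $F=\{c\in D: z_c\text{ divides }\init f\}$. Since each $z^C$ is squarefree, $F$ contains none of these chains, so $\lambda(Q_k)<t_k$ for all $k$. All generators of $I$ therefore vanish at the filling $X$ of Proposition~\ref{prop: filling}. Hence $f(X)=0$, contradicting Lemma~\ref{lem: evaluate}.
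\end{proof}

\subsection{From southwest submatrices to spanning rectangles}

\begin{lemma}\label{lem: core}
Delete from $\tau_{p,q}(M_\vb)$ the rows and columns of its $r_v(p,q)$ entries equal to $1$. What remains either has no entries or is $Z_Q$ for a rectangle $Q$ that spans $D_\vb$.
\end{lemma}

In Example~\ref{ex: patch}, for instance, $(p,q)=(5,3)$ leaves $\begin{bmatrix}z_{12}&z_{22}\end{bmatrix}$, and $Q=\{2\}\times[1,2]$.

\begin{proof}
The remaining columns are the $x$ with $x\le q$ and $v(x)<p$. The remaining rows are the $v(y)$ with $y>q$ and $v(y)\ge p$. Suppose there is at least one of each. Any such $x$ and $y$ satisfy $x<y$ and $v(x)<v(y)$, so $x$ is not a right-to-left maximum and $y$ is not a left-to-right minimum. Thus $x=a_j$ and $y=a_i^*$ with $(i,j)\in D_\vb$. So the remaining matrix is $Z_Q$, where
\[
Q=\{i: a_i^*>q,\ v(a_i^*)\ge p\}\times\{j: a_j\le q,\ v(a_j)<p\}\subseteq D_\vb.
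\]
Both factors are intervals by \eqref{eq: monotone}, say $Q=[k,i]\times[l,j]$.

Suppose $i,j<n$. By \eqref{eq: monotone}, the inequalities involving $p$ still hold for the indices $i+1$ and $j+1$, so those involving $q$ must fail. Then $a_{i+1}^*\le q<a_{j+1}$, and $(i+1,j+1)\notin D_\vb$. Similarly, suppose $k,l>1$. The inequalities involving $q$ still hold for $k-1$ and $l-1$, so $v(a_{k-1}^*)<p\le v(a_{l-1})$, and $(k-1,l-1)\notin D_\vb$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
A diagonal term order satisfies \eqref{eq: order}, because the nonzero binomial $z_{kl}z_{ij}-z_{kj}z_{il}$ is the minor of $M_\vb$ on rows $v(a_k^*)<v(a_i^*)$ and columns $a_l<a_j$.

The rows $v(a_j)$ and the columns $a_i^*$ of $M_\vb$ contain no variables. So each $1$ in $M_\vb$ is the only nonzero entry of its row or of its column. Suppose a matrix $N$ has such an entry, and let $N'$ be obtained by deleting the row and column through it. For $t\ge1$, each minor of size $t-1$ of $N'$ is, up to sign, a minor of size $t$ of $N$. These minors generate the ideal of all minors of size $t$ of $N$, since elementary row and column operations turn $N$ into the block diagonal matrix $[1]\oplus N'$.

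Apply this repeatedly to $\tau_{p,q}(M_\vb)$ for each $(p,q)\in E$. If $r_v(p,q)>r(p,q)$ for some $(p,q)\in E$, then one of the given minors is $\pm1$, and we are done. Otherwise the ideal is generated by the minors of size $r(p,q)+1-r_v(p,q)\ge1$ of the matrices $Z_Q$ of Lemma~\ref{lem: core}. These are a Gr\"obner basis by Proposition~\ref{prop: rectangles}. Up to sign they are among the given minors, which are therefore a Gr\"obner basis too.
\end{proof}

The Gr\"obner basis found in this proof has initial monomials of the form $z^C$. An ideal with a squarefree initial ideal is radical, so we also obtain the following.

\begin{cor}\label{cor: radical}
The initial ideal of $I_{\vb,w}$ is squarefree, and its monomial generators depend neither on the diagonal term order nor on $\kk$. In particular, $I_{\vb,w}$ is radical.
\end{cor}

\begin{rmk}
Corollary~\ref{cor: radical} supplies the geometric reading of the theorem. Take $\kk$ algebraically closed of characteristic zero. The type~A opposite Schubert cell of $v$ is parametrized by the matrices with $1$ in the positions $(v(x),x)$, arbitrary entries in the positions $(v(y),x)$ with $x<y$ and $v(x)<v(y)$, and $0$ elsewhere \cite[Section~10.2]{Fulton}. These are obtained from $M_\vb$ by replacing $Z$ with any array $Y$ of scalars on $D_\vb$. Use the antidiagonal symplectic form with $\omega(e_{v(a_i)},e_{v(a_i^*)})=1$. It differs from the form in \cite{EFRW} by signs of basis vectors, which affect no rank. Columns $a_i$ and $a_j$ pair to $Y_{ij}-Y_{ji}$, and any other two columns $x,y$ with $y\ne x^*$ pair to $0$. So the flag is isotropic exactly when $Y$ is symmetric. By a theorem of D.~Anderson \cite{Anderson}, an isotropic flag lies in the Schubert variety of $w$ exactly when it satisfies the rank conditions indexed by $E(w)$. Hence $\mathcal N_{v,w}$ is the zero set of the radical ideal $I_{\vb,w}$, which is therefore its defining ideal.
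\end{rmk}

\section{Beyond symmetric matrices}\label{sec: beyond}

The symmetric case contains the generic one.

\begin{cor}
Proposition~\ref{prop: rectangles} also holds for an arbitrary skew shape $D\subseteq[n]^2$ filled with distinct indeterminates.
\end{cor}

\begin{proof}
Move $D$ down by $n$ rows and take the union with its transpose in $[2n]^2$. No box of either half is weakly northwest of a box of the other. So the union is a symmetric skew shape, \eqref{eq: order} holds for it, and rectangles spanning $D$ span it.
\end{proof}

When $D=[n]^2$, every rectangle containing the southwest box spans $D$. Up to a reflection, this recovers the Gr\"obner basis of Knutson and Miller \cite[Theorem~B]{KM} for Schubert determinantal ideals. The last example shows that the spanning hypothesis cannot be dropped.

\begin{ex}
In the symmetric shape $D=[2]^2$, the rectangle $\{(1,1)\}$ does not span. The ideal generated by $z_{11}$ and $z_{11}z_{22}-z_{12}^2$ contains $z_{12}^2$, so these two minors are not a Gr\"obner basis for any order satisfying \eqref{eq: order}.
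\end{ex}

\end{document}
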